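# A short proof of the maximum maximum theorem for a martingale with given $n$ marginals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henry-Labordère, Obłój, Spoida and Touzi bounded the law of the maximum of a continuous martingale with $n$ given marginals, and found the cheapest semi-static superhedge of a lookback option. Their proof of sharpness rests on an embedding theorem of Obłój and Spoida. We give a short proof that uses only optional sampling, the classical one-step Skorokhod embedding and weak compactness. The idea is to maximize, in convex order, the law of the martingale stopped at each level. This also gives the sharp bound for arbitrary marginals. An example shows that the original hypothesis needs a clause at the starting level, which we make explicit.

## 1. Introduction

### Probabilistic perspective

Given the terminal law of a martingale, its maximum has a stochastically largest possible law; see Blackwell and Dubins [5], Dubins and Gilat [10] and Azéma and Yor [1]. Brown, Hobson and Rogers [6] added one intermediate law. For $n$ marginals, Henry-Labordère, Obłój, Spoida and Touzi [12] proved an explicit bound $\mathbb P(X_T^*\ge m)\le C(m)$, and its sharpness under an assumption denoted $\circledast$.

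Sharpness is the hard part. In [12] it is deduced from the theorem of Obłój and Spoida [16], who define stopping boundaries, derive a differential equation for the law of the maximum, and verify that the prescribed marginals result. Beiglböck, Cox and Huesmann [2] later obtained an optimal embedding without $\circledast$, through a monotonicity principle for randomized multiple stopping times.

We use neither result. Instead of the probability of reaching $m$, we maximize the whole call function of the martingale stopped at $m$. This function is convex, it vanishes beyond $m$, and it grows in time no faster than the call function of the martingale itself. These three properties bound it by an iterated convex envelope.

Finitely many of these bounds can be attained together by treating the levels in increasing order, with an *arbitrary* embedding at each step. Compactness then handles all levels. The marginals are correct by construction. Assumption $\circledast$ enters only at the end, where the intermediate value theorem identifies the value with $C(m)$.

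Several ingredients have precedents. Working through the levels in order is modelled on the description of the Azéma–Yor embedding as a limit of Chacon–Walsh embeddings [8], due to Meilijson [14]; see also Cox [9]. The convex envelope is a form of the shadow of Beiglböck and Juillet [4], whose potential was computed by Beiglböck, Hobson and Norgilas [3]. Brückerhoff and Huesmann [7] characterize multi-marginal barrier embeddings by iterated shadows. No result on shadows is needed here. Compactness of the set of embeddings is known [2, 11], and we include its proof.

### Mathematical finance motivation

Following Hobson [13], the marginals represent the prices of calls at $n$ maturities, and the bound is the cost of a model-independent hedge of a lookback option. We also prove the superhedging theorem of [12]. The hedge is theirs. Its admissibility, proved there with Azéma–Yor processes and localization, follows here from Fubini's theorem.

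One point differs from the printed statement. Assumption $\circledast$, as worded in the preprint of [16] that [12] cites, says nothing at the starting level. Read literally, it does not imply sharpness. We therefore add a clause at that level. The Appendix gives a counterexample without the clause. It also shows that whenever the clause fails, the extremal model used in [12] has the wrong marginals. So we cover every case in which the original argument applies. We have not compared the wording in the journal version of [16].

### Organization of the paper

Section 2 fixes the setting. Section 3 states the results and Section 4 proves them. The Appendix discusses Assumption $\circledast$ and is not used in the proofs.

## 2. Robust superhedging of lookback options

### 2.1. Calibrated models

Fix $0=t_0<\dots<t_n=T$. Let $X$ be the coordinate process on the space $\Omega$ of continuous paths on $[0,T]$ with a given starting point. By translation we take $X_0=0$. Write $X_t^*=\max_{s\le t}X_s$ and $T_m=\inf\{t:X_t\ge m\}$. The same notation is used for other continuous processes.

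Let $\mu_1,\dots,\mu_n$ be centred laws with *call functions* $c_i(x)=\int(y-x)^+\mu_i(dy)$, and put $c_0(x)=(-x)^+$. We assume throughout that $c_1\le\dots\le c_n$. Any convex function between $c_0$ and $c_n$ is the call function of a centred law, namely its second derivative.

Let $\mathcal P$ be the set of laws under which $X$ is a martingale, and let $\mathcal P^\mu$ be the subset where $X_{t_i}\sim\mu_i$ for all $i$. The payoff is $\xi=\phi(X_T^*)$, with $\phi:\mathbb R\to\mathbb R$ nondecreasing and right-continuous. All integrals in $d\phi$ are over $(0,\infty)$, so that

$$\xi=\phi(0)+\int \mathbf 1_{\{X_T^*\ge m\}}\,d\phi(m).\tag{2.1}$$

### 2.2. Semi-static hedging strategies

Let $\Lambda_n^\mu$ be the set of $\lambda=(\lambda_1,\dots,\lambda_n)$ with $\lambda_i\in L^1(\mu_i)$. Write $\mu(\lambda)=\sum_i\mu_i(\lambda_i)$ and $\lambda(X_{\mathbf t})=\sum_i\lambda_i(X_{t_i})$.

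Let $\mathcal H^\mu$ be the set of progressively measurable $H$ such that $\int_0^TH^2\,d\langle X\rangle<\infty$ a.s. under every $\mathbb P\in\mathcal P$, and $\int_0^\cdot H\,dX$ is a supermartingale under every $\mathbb P\in\mathcal P^\mu$. If $H$ has finite variation, the integral is defined path by path through integration by parts, and agrees with the Itô integral.

The superhedging price $U_n^\mu(\xi)$ is the infimum of the numbers $y$ for which some $(\lambda,H)\in\Lambda_n^\mu\times\mathcal H^\mu$ satisfies

$$y+\lambda(X_{\mathbf t})-\mu(\lambda)+\int_0^TH\,dX\ge\xi\qquad\mathbb P\text{-a.s. for all }\mathbb P\in\mathcal P.$$

Taking expectations gives

$$U_n^\mu(\xi)\ge\sup_{\mathbb P\in\mathcal P^\mu}\mathbb E^{\mathbb P}[\xi].\tag{2.2}$$

### 2.3. The Skorokhod embedding problem

Let $Y$ be a continuous martingale started at $0$. Call a finite stopping time $\sigma$ *regular* if $Y_{\cdot\wedge\sigma}$ is uniformly integrable, and then put $c_\sigma(x)=\mathbb E(Y_\sigma-x)^+$. Regularity passes to smaller stopping times and to the maximum of two regular ones. By optional sampling and Jensen's inequality, $c_\sigma$ increases with $\sigma$.

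For a Brownian motion $Y=B$ we use the following classical fact.

> **(E)** If $\sigma$ is regular and $c\ge c_\sigma$ is the call function of a centred law, then there is a regular $\tau\ge\sigma$ with $c_\tau=c$.

This is Skorokhod's theorem with an initial law, applied to $B_{\sigma+\cdot}$; see [8, 9, 15]. No optimality property of $\tau$ is required.

An *embedding* consists of a Brownian motion $B$ in some filtration and regular times $0=\tau_0\le\tau_1\le\dots\le\tau_n$ with $B_{\tau_i}\sim\mu_i$. For $t\in[t_{i-1},t_i]$, evaluate $B$ at the time $\tau_i\wedge\big(\tau_{i-1}\vee\frac{t-t_{i-1}}{t_i-t}\big)$. The law of the resulting process belongs to $\mathcal P^\mu$, and under it $(X_{t_i},X_{t_i}^*)$ is distributed as $(B_{\tau_i},B_{\tau_i}^*)$.

## 3. Main results

Proposition 3.1 and Theorems 3.3 and 3.5 correspond to the results with the same numbers in [12]. Theorem 3.2 replaces the embedding theorem of [16].

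### 3.1. The trajectorial inequality

For $m>0$ and $\zeta_1\le\dots\le\zeta_n<m$, put

$$f_i(x)=\frac{(x-\zeta_i)^+}{m-\zeta_i},\qquad f_{n+1}=0,\qquad s_i=(t_{i-1}\vee T_m)\wedge t_i.$$

Let $f_i'$ denote the right derivative. The strategy of [12] is

$$\lambda_i^{\zeta,m}=f_i-f_{i+1},\qquad H_t^{\zeta,m}=-f_i'(X_{s_i})\,\mathbf 1_{\{T_m\le t\}}\quad\text{for }t\in[t_{i-1},t_i),$$

with $H_T^{\zeta,m}=0$.

**Proposition 3.1.** *On every path in $\Omega$,*

$$\mathbf 1_{\{X_T^*\ge m\}}\le\lambda^{\zeta,m}(X_{\mathbf t})+\int_0^TH^{\zeta,m}\,dX.\tag{3.1}$$

The cost of this strategy, and the least such cost, are

$$J(\zeta,m)=\sum_{i=1}^n\frac{c_i(\zeta_i)}{m-\zeta_i}-\sum_{i=1}^{n-1}\frac{c_i(\zeta_{i+1})}{m-\zeta_{i+1}},\qquad C(m)=\inf_{\zeta_1\le\dots\le\zeta_n<m}J(\zeta,m).$$

In [12] the values $\zeta_i=m$ are admitted as limits, which gives the same $C(m)$.

### 3.2. The extremal model

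Fix $m>0$ and put $G_0(\cdot,m)=c_0$. Let $G_i(\cdot,m)$ be the largest function $g$ on $\mathbb R$ such that

$$g\text{ is convex},\qquad g=0\text{ on }[m,\infty),\qquad g\le G_{i-1}(\cdot,m)+c_i-c_{i-1}.\tag{3.2}$$

It exists because $G_{i-1}(\cdot,m)$ satisfies (3.2) and these conditions are stable under suprema. By induction $c_0\le G_i(\cdot,m)\le c_i$. So $G_i(\cdot,m)$ is the call function of a centred law on $(-\infty,m]$. Put

$$\Gamma_i(m)=\inf_{x<m}\frac{G_{i-1}(x,m)+c_i(x)-c_{i-1}(x)}{m-x}=\inf_{x<m}\frac{G_i(x,m)}{m-x}.\tag{3.3}$$

The two infima agree because $(m-x)^+$ times the first one satisfies (3.2).

**Theorem 3.2.** *For all $\mathbb P\in\mathcal P^\mu$, $1\le i\le n$, $m>0$ and $x\in\mathbb R$,*

$$\mathbb E^{\mathbb P}(X_{t_i\wedge T_m}-x)^+\le G_i(x,m),\qquad\mathbb P(X_{t_i}^*\ge m)\le\Gamma_i(m).$$

*There is one $\mathbb P^{\max}\in\mathcal P^\mu$, induced by an embedding, for which all these inequalities are equalities.*

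### 3.3. Robust pricing and superhedging

Assumption $\circledast$ refers to the recursion of [16], which uses a single tangent from the point $(m,0)$ in place of the convex envelope. For $m>0$ and $x\le m$, put $V_0(x,m)=c_0(x)$ and

$$
\begin{aligned}
c^i(x,m)&=V_{i-1}(x,m)+c_i(x)-c_{i-1}(x), & K_i(m)&=\inf_{x<m}\frac{c^i(x,m)}{m-x},\\
Z_i(m)&=\{x\le m:\ c^i(x,m)=(m-x)K_i(m)\}, & \eta_i(m)&=\max Z_i(m),
\end{aligned}
$$

$$V_i(x,m)=\begin{cases}c^i(x,m),&x\le\eta_i(m),\\(m-x)K_i(m),&\eta_i(m)\le x\le m.\end{cases}$$

This is well defined. By induction $c^i(\cdot,m)$ is continuous, nonnegative and equal to $c_i$ near $-\infty$, where the ratio defining $K_i$ is nonincreasing. So either the infimum is attained, or it is approached as $x\uparrow m$ and then $m\in Z_i(m)$.

Let $\ell_i$ and $r_i$ be the left and right ends of the support of $\mu_i$.

**Assumption $\circledast$.** For $2\le i\le n$:

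- **(a)** $Z_i(m)$ is a single point whenever $0<m<r_i$;
- **(b)** if $c_i(z)=c_{i-1}(z)$ for some $z\le0$, then $c_i=c_{i-1}$ on $(-\infty,z]$.

**Theorem 3.3.** (i) *We have*

$$\sup_{\mathbb P\in\mathcal P^\mu}\mathbb E^{\mathbb P}[\phi(X_T^*)]\le\phi(0)+\int C(m)\,d\phi(m).$$

(ii) *Under Assumption $\circledast$, $\mathbb P^{\max}(X_T^*\ge m)=K_n(m)=C(m)$ for all $m>0$. Hence $\mathbb P^{\max}$ attains the bound in* (i) *for every $\phi$.*

**Remark 3.4.** Clause (a) is the condition of [16], and (b) is the clause at the starting level mentioned in the Introduction. Clause (b) holds, for example, if $c_i>c_{i-1}$ on $(\ell_i,0]$. The proof uses the assumption only for $i\le n-1$, so none is needed when $n=2$, in agreement with [6].

For the hedge, let $\zeta^*(m)$ be any measurable minimizer for $C(m)$ with $\zeta_1^*(m)\to\infty$ as $m\to\infty$. The minimizer fixed in [12] is of this kind. Put

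$$\hat\lambda=\int\lambda^{\zeta^*(m),m}\,d\phi(m),\qquad\hat H=\int H^{\zeta^*(m),m}\,d\phi(m).$$

**Theorem 3.5.** *Suppose that $(m-\zeta_n^*(m))^{-1}$ is $d\phi$-integrable on bounded sets. Then $\hat\lambda\in\Lambda_n^\mu$ if and only if*

$$\int\frac{c_i(\zeta_i^*(m))}{m-\zeta_i^*(m)}\,d\phi(m)<\infty,\qquad i=1,\dots,n.\tag{3.4}$$

*In that case $\hat H\in\mathcal H^\mu$, and the following hold.*

(i) *On every path in $\Omega$,*

$$\xi\le\phi(0)+\hat\lambda(X_{\mathbf t})+\int_0^T\hat H\,dX,\tag{3.5}$$

*and $U_n^\mu(\xi)\le\phi(0)+\mu(\hat\lambda)=\phi(0)+\int C\,d\phi<\infty$.*

(ii) *Under Assumption $\circledast$, $U_n^\mu(\xi)=\phi(0)+\mu(\hat\lambda)$. Moreover, (3.5) is an equality a.s. under $\mathbb P^{\max}$, and under any other maximizer of $\mathbb E^{\mathbb P}[\xi]$ in $\mathcal P^\mu$.*

## 4. Proofs of the main results

One identity is used throughout. For a path $Y$, a function $f$ and times $\sigma\le\tau$,

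$$f(Y_{\tau\wedge T_m})-f(Y_{\sigma\wedge T_m})=f(Y_s)-f(Y_\sigma),\qquad\text{where }s=(\sigma\vee T_m)\wedge\tau.\tag{4.1}$$

If $T_m\le\sigma$, both sides vanish. Otherwise they agree term by term.

### 4.1. Proof of Proposition 3.1 and Theorem 3.3(i)

Put $y_i=X_{t_i\wedge T_m}\le m$. On $(-\infty,m]$ we have $f_i\ge f_{i+1}$, and $f_n(m)=1$. Together with (4.1), this gives

$$
\begin{aligned}
\mathbf 1_{\{X_T^*\ge m\}}\le f_n(y_n)&\le f_1(y_1)+\sum_{i=2}^n\big[f_i(y_i)-f_i(y_{i-1})\big]\\
&=f_1(X_{s_1})+\sum_{i=2}^n\big[f_i(X_{s_i})-f_i(X_{t_{i-1}})\big].
\end{aligned}
$$

By convexity,

$$f_i(X_{s_i})\le f_i(X_{t_i})-f_i'(X_{s_i})(X_{t_i}-X_{s_i})=f_i(X_{t_i})+\int_{t_{i-1}}^{t_i}H^{\zeta,m}\,dX.$$

This proves (3.1). Under $\mathbb P\in\mathcal P^\mu$, the integral of the bounded simple process $H^{\zeta,m}$ is a martingale. Hence $\mathbb P(X_T^*\ge m)\le C(m)$, and (2.1) gives Theorem 3.3(i). $\square$

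### 4.2. Proof of Theorem 3.2

For a continuous martingale $Y$ started at $0$ and a regular $\sigma$, put

$$u_\sigma(x,m)=\mathbb E(Y_{\sigma\wedge T_m}-x)^+.$$

This is convex in $x$, vanishes for $x\ge m$, and increases with $\sigma$. For regular $\sigma\le\tau$, (4.1) gives

$$u_\tau(\cdot,m)-u_\sigma(\cdot,m)=c_{(\sigma\vee T_m)\wedge\tau}-c_\sigma\le c_\tau-c_\sigma.\tag{4.2}$$

By induction on $i$, the function $u_{t_i}(\cdot,m)$ therefore satisfies (3.2) under any $\mathbb P\in\mathcal P^\mu$. So $u_{t_i}\le G_i$. In the same way $u_{\tau_i}\le G_i$ for any embedding.

For $x\le m$ we also have

$$u_\sigma(x,m)=(m-x)\,\mathbb P(Y_\sigma^*\ge m)+\mathbb E\big[(Y_\sigma-x)^+;\,Y_\sigma^*<m\big].\tag{4.3}$$

The last term lies between $0$ and $(m-x)\,\mathbb P(x<Y_\sigma<m)$. Hence

$$\mathbb P(Y_\sigma^*\ge m)=\inf_{x<m}\frac{u_\sigma(x,m)}{m-x}.$$

By (3.3), both inequalities of the theorem follow. It remains to find an embedding with $u_{\tau_i}=G_i$ for all $i$.

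**Lemma 4.1.** *For each finite $F\subset(0,\infty)$ there is an embedding with $u_{\tau_i}(\cdot,m)=G_i(\cdot,m)$ for all $i$ and all $m\in F$.*

*Proof.* The identity holds for $\tau_0=0$. Suppose that $\sigma=\tau_{i-1}$ has been constructed. Let $m\in F$, and let $\rho$ be regular with $\sigma\le\rho\le\sigma\vee T_m$. Then (4.2) reads

$$u_\rho(\cdot,m)=G_{i-1}(\cdot,m)+c_\rho-c_{i-1}.$$

By the definition of $G_i$, it follows that for such $\rho$,

$$c_\rho\le c_i\quad\Longleftrightarrow\quad u_\rho(\cdot,m)\le G_i(\cdot,m).\tag{4.4}$$

Start with $\rho=\sigma$ and visit the levels of $F$ in increasing order. On arrival at $m$ we have a regular $\rho$ with

$$\sigma\le\rho\le\sigma\vee T_m\qquad\text{and}\qquad c_\rho\le c_i.\tag{4.5}$$

By (4.4) and (E), there is a regular $\theta\ge\rho\wedge T_m$ with $c_\theta=G_i(\cdot,m)$. Since $B_\theta\le m$, uniform integrability gives $B\le m$ on $[0,\theta]$. Brownian motion exceeds $m$ immediately after $T_m$, so $\theta\le T_m$ a.s.

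Replace $\rho$ by $\rho\vee\theta$. The new $\rho$ still lies between $\sigma$ and $\sigma\vee T_m$, and it satisfies $\rho\wedge T_m=\theta$. Thus $u_\rho(\cdot,m)=G_i(\cdot,m)$, and $c_\rho\le c_i$ by (4.4). So (4.5) holds at the next level.

After the last level, (E) gives a regular $\tau_i\ge\rho$ with $c_{\tau_i}=c_i$. The stopping time has only increased along the way, so $u_{\tau_i}(\cdot,m)\ge G_i(\cdot,m)$ for every $m\in F$. The reverse inequality follows from (4.2), as above. $\square$

**Lemma 4.2.** *The set $\mathcal S$ of laws of embeddings $(B,\tau_1,\dots,\tau_n)$ on $C[0,\infty)\times[0,\infty)^n$ is weakly compact.*

*Proof.* A law belongs to $\mathcal S$ exactly when:

1. $B$ has the Wiener law, $\tau_1\le\dots\le\tau_n$, and $B_{\tau_i}\sim\mu_i$;
2. for each $t$, $B_{t+\cdot}-B_t$ is independent of $(B_{\cdot\wedge t},\tau_1\wedge t,\dots,\tau_n\wedge t)$;
3. $\mathbb E(|B_{t\wedge\tau_n}|-a)^+\le\int(|y|-a)^+\mu_n(dy)$ for all $t,a\ge0$.

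These conditions are clearly necessary. Conversely, by 1 and 2, $B$ is a Brownian motion in the right-continuous filtration generated by the second group of variables in 2. The $\tau_i$ are stopping times of that filtration, and 3 makes them regular.

All the maps involved are continuous. So the conditions pass to weak limits, by Fatou's lemma in the case of 3. Thus $\mathcal S$ is closed.

The exit time of $(-a,a)$ has mean $a^2$. With Doob's inequality this gives

$$\mathbb P(\tau_n>t)\le\frac1a\int|y|\,\mu_n(dy)+\frac{a^2}t,$$

so $\mathcal S$ is tight. $\square$

To finish, let $\mathcal S_m\subset\mathcal S$ be defined by the inequalities $u_{\tau_i}(x,m)\ge G_i(x,m)$ for all $i$ and $x$. The variable $(B_{\tau_i\wedge T_m}-x)^+$ takes its largest value $(m-x)^+$ on the closed set $\{B_{\tau_i}^*\ge m\}$, and equals $(B_{\tau_i}-x)^+$ elsewhere. It is therefore bounded and upper semicontinuous, so $\mathcal S_m$ is closed.

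By Lemma 4.1, finitely many of the $\mathcal S_m$ always have a common point. By Lemma 4.2, all of them do. The time change of Section 2.3 turns this embedding into $\mathbb P^{\max}$. $\square$

### 4.3. Proof of Theorem 3.3(ii)

**Lemma 4.3.** *Under Assumption $\circledast$, $V_i(x,m)=G_i(x,m)$ for all $i\le n$, $m>0$ and $x\le m$.*

*Proof.* This holds for $i=0$. Assume it for $i-1$. Then $K_i=\Gamma_i$ by (3.3). We work with the embedding of Theorem 3.2.

*Step 1: the region $x\ge\eta_i(m)$.* For $m\ge0$, put $s(m)=(\tau_{i-1}\vee T_m)\wedge\tau_i$ and

$$D(x,m)=c_i(x)-c_{s(m)}(x),\qquad A(x,m)=\mathbb E\big[(B_{\tau_i}-x)^+;\,B_{\tau_i}^*<m\big].$$

The function $D$ is nonnegative and nonincreasing in $m$, with $D(\cdot,0)=c_i-c_{i-1}$. It is jointly continuous: call functions are 1-Lipschitz, $m\mapsto T_m$ is a.s. continuous at each fixed level, and the $B_{s(m)}$ are uniformly integrable. The function $A$ is nonnegative and nonincreasing in $x$. It is jointly lower semicontinuous by Fatou's lemma.

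For $m>0$ and $x\le m$, (4.2) and (4.3) give

$$c^i-G_i=D,\qquad G_i-(m-x)K_i=A.$$

Hence

$$Z_i(m)=\{x\le m:\ D(x,m)=A(x,m)=0\}.\tag{4.6}$$

In particular, $A(\cdot,m)$ vanishes on $[\eta_i(m),m]$. So $G_i=V_i$ there, and

$$\eta_i(m)=\max\{x\le m:\ D(x,m)=0\}.\tag{4.7}$$

By (4.7), $\eta_i$ is nondecreasing.

*Step 2: the region $x<\eta_i(m)$.* Here we must show that $G_i=c^i$, that is, $D(x,m)=0$.

If $m\ge r_i$, then $G_j(\cdot,m)=c_j$ for all $j\le i$, and the claim follows. If $i=1$, then $V_1(\cdot,m)$ is $c_1$ continued along a supporting line. Extended by zero, it satisfies (3.2). So $V_1\le G_1\le c^1$, and the claim follows again.

Now let $i\ge2$ and $m<r_i$. Since $D+A$ is nonnegative and lower semicontinuous, (4.6) shows that both one-sided limits of $\eta_i$ at any $m'>0$ lie in $Z_i(m')$. By (a), $\eta_i$ is therefore continuous on $(0,r_i)$. Put $z=\eta_i(0+)\in[-\infty,0]$.

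- If $x>z$, then $x=\eta_i(m')$ for some $m'\in(0,m)$. So $D(x,m)\le D(x,m')=0$.
- If $x\le z$, then $z$ is finite, and $D(z,0)=0$ by continuity. This says $c_i(z)=c_{i-1}(z)$. By (b), $D(x,m)\le D(x,0)=0$. $\square$

Lemma 4.3 for $i=n-1$ gives $K_n=\Gamma_n$. By Theorem 3.2 and Section 4.1,

$$K_n(m)=\mathbb P^{\max}(X_T^*\ge m)\le C(m).$$

For the converse, the definition of $c^i$ gives

$$J(\zeta,m)=\frac{c^n(\zeta_n,m)}{m-\zeta_n}+\sum_{i=1}^{n-1}\left[\frac{c^i(\zeta_i,m)}{m-\zeta_i}-\frac{V_i(\zeta_{i+1},m)}{m-\zeta_{i+1}}\right].\tag{4.8}$$

Take any $\zeta_n<m$, and put $\zeta_i=\zeta_{i+1}\wedge\eta_i(m)$ for $i<n$. Every bracket vanishes, by the definition of $V_i$. Taking the infimum over $\zeta_n$ gives $C(m)\le K_n(m)$. The statement for general $\phi$ follows from (2.1). $\square$

### 4.4. Proof of Theorem 3.5

The integrability hypothesis gives $\zeta_n^*(m)<m$ for $d\phi$-a.e. $m$. For such $m$, write $f_i^m$ and $H^m$ for the objects of Section 3.1 with $\zeta=\zeta^*(m)$, and put $N_t^m=\int_0^tH^m\,dX$.

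*Step 1: the static part.* We have $0\le f_i^m(x)\le1+x^+/(m-\zeta_n^*(m))$, and $f_i^m(x)=0$ for large $m$. So $L_i=\int f_i^m\,d\phi(m)$ is a finite, nonnegative, convex function, and $\hat\lambda_i=L_i-L_{i+1}$.

Condition (3.4) says that $\mu_i(L_i)<\infty$ for all $i$. Since $\mu_i(L_{i+1})\le\mu_{i+1}(L_{i+1})$ for $i<n$, backward induction shows that this is equivalent to $\hat\lambda\in\Lambda_n^\mu$. Assume it from now on. Then Fubini's theorem gives $\mu(\hat\lambda)=\int C\,d\phi<\infty$.

*Step 2: the dynamic part.* On a fixed path, $H^m=0$ for $m>X_T^*$. The supremum norm and the total variation of $H^m$ are at most $2n/(m-\zeta_n^*(m))$. So $\hat H$ is adapted and right-continuous, with bounded paths of finite variation. Fubini's theorem, applied in the integration by parts formula, gives

$$\int_0^t\hat H\,dX=\int N_t^m\,d\phi(m).$$

Integrating (3.1) in $d\phi$ now yields (3.5).

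Let $\mathbb P\in\mathcal P^\mu$. Each $N^m$ is a martingale with mean zero, and $N_T^m\ge-\sum_if_i^m(X_{t_i})$ by (3.1). Hence

$$\mathbb E|N_t^m|\le\mathbb E|N_T^m|=2\,\mathbb E(N_T^m)^-\le2\sum_{i=1}^n\frac{c_i(\zeta_i^*(m))}{m-\zeta_i^*(m)}.$$

The right side is $d\phi$-integrable by (3.4). By Fubini's theorem, $\int_0^\cdot\hat H\,dX$ is a martingale. Thus $\hat H\in\mathcal H^\mu$, and (i) follows.

*Step 3: optimality.* Under $\circledast$, Theorem 3.3 gives $\mathbb E^{\mathbb P^{\max}}[\xi]=\phi(0)+\mu(\hat\lambda)$. With (2.2) and (i), this determines $U_n^\mu(\xi)$. Under any maximizer, the two sides of (3.5) have the same finite expectation, so they agree a.s. $\square$

## Appendix: On Assumption $\circledast$

### A.1. Clause (a) is the condition of Obłój and Spoida

Unrolling the recursion gives $c^i(x,m)=c_i(x)-c_k(x)+(m-x)K_k(m)$, where $k$ is the largest index below $i$ with $\eta_k(m)<x$. If there is no such index, $c^i(x,m)=c_i(x)$. This is the function $c^i$ of [16], where $\eta_i$ is written $\xi_i$.

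The condition in [16] concerns $2\le i\le n$ and $0<m<r_i$. It requires $c^i(x,m)/(m-x)$, extended to $x=m$ by its limit, to have a unique minimizer on $[\ell_i,m]$. It also requires $c^i(m,m)>0$ when that minimizer is less than $m$. On $(-\infty,\ell_i]$ the ratio is $-x/(m-x)$, which is strictly decreasing. So the condition says exactly that $Z_i(m)$ is a single point.

### A.2. The original construction requires clause (b)

The extremal model of [12] is built from the stopping times $\tilde\tau_0=0$ and

$$\tilde\tau_i=\inf\{t\ge\tilde\tau_{i-1}:B_t\le\eta_i(B_t^*)\}.$$

Suppose that (a) holds and that (b) first fails at the index $i$, with the point $z$. Step 1 of Lemma 4.3 still applies to $i$. Since $D(z,m)\le D(z,0)=0$, (4.7) gives $\eta_i\ge z$.

Between $\tilde\tau_{i-1}$ and $\tilde\tau_i$, a path starting below $z$ therefore does not move, and no other path goes below $z$. The two stopped laws agree on $(-\infty,z)$. They cannot be $\mu_{i-1}$ and $\mu_i$, because $c_{i-1}$ and $c_i$ differ somewhere on that half-line.

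### A.3. Sharpness can fail without clause (b)

Take $n=3$ and

$$\mu_1=\tfrac12\delta_{-2}+\tfrac12\delta_2,\qquad\mu_2=\tfrac14\delta_{-3}+\tfrac38\delta_{-1}+\tfrac38\delta_3,\qquad\mu_3=\tfrac12\,\mathrm{Unif}[-4,-2]+\tfrac12\delta_3.$$

Then

$$c_1(x)=\max\{-x,\ 1-\tfrac x2,\ 0\},\qquad c_2(x)=\max\{-x,\ \tfrac34(1-x),\ \tfrac38(3-x),\ 0\}.$$

Also $c_3(x)=(x^2+16)/8$ on $[-4,-2]$, and $c_3(x)=(3-x)/2$ on $[-2,3]$. So $c_1\le c_2\le c_3$. We have $c_2>c_1$ exactly on $(-3,3)\setminus\{-1\}$, so (b) fails.

*Clause (a) holds.* Let $0<m<3$.

- If $m<2$, then $\eta_1=-2$ and $K_1=2/(m+2)$. Moreover $c^2\ge(m-x)K_1$, with equality only at $x=-1$. So $Z_2=\{-1\}$ and $K_2=K_1$.
- If $m\ge2$, then $c^2=c_2$. Again $Z_2=\{-1\}$, now with $K_2=3/(2m+2)$.

In both cases $c^3$ equals $c_3$ on $(-\infty,-2]$, is affine on $[-2,-1]$, and equals $(m-x)K_2+(3-x)/8$ on $[-1,m]$. The ratio $c^3/(m-x)$ takes the value $5/(2m+4)$ at $-2$ and the larger value $K_2+1/(2m+2)$ at $-1$. It therefore increases strictly to $+\infty$ on $[-2,m)$. Minimizing on $(-\infty,-2]$ gives $Z_3=\{m-\sqrt{m^2+16}\}$.

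*The bound is not sharp.* Take $m=5/3$, so that $\eta_3=-8/3$ and $K_3=2/3$. The ratio $V_1/(m-x)$ is nonincreasing. So is $V_2/(m-x)$: it tends to $1$ at $-\infty$, and its values at the knots $-3,-2,-1$ are $9/14$, $27/44$ and $6/11$. Since $V_i\le c^i$, every bracket in (4.8) is nonnegative. Hence $C(5/3)=2/3$.

On the other hand, $G_2(-3,m)\le3$ and $G_2(-1,m)\le G_1(-1,m)=16/11$. Convexity gives

$$G_2(-\tfrac83,m)\le\tfrac{181}{66}=c_2(-\tfrac83)-\tfrac1{132}.$$

Taking $x=-8/3$ in (3.3), we obtain

$$\sup_{\mathbb P\in\mathcal P^\mu}\mathbb P\big(X_T^*\ge\tfrac53\big)=\Gamma_3(\tfrac53)\le\tfrac23-\tfrac1{572}<C(\tfrac53).$$
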